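\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Fermi coordinates for unbounded acceleration and static observer near the Schwarzschild horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct coordinates in which all Christoffel symbols vanish on an arbitrary causal line, which may have corners and unbounded acceleration. The width of the region they cover, and the bounds on the metric and the Christoffel symbols in this region, depend neither on the acceleration nor on derivatives of the curvature. We also show that Fermi coordinates can be made two derivatives smoother than the line, and in general no smoother. In the second part we give closed formulas for the static observers in Schwarzschild spacetime, which remain regular in a fixed region as the observer approaches the horizon.
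\end{abstract}
\maketitle

\section{Introduction}

Fermi \cite{Fe} discovered that a choice of coordinates can remove the Christoffel symbols at all points of a line. We call any system with this property \textit{Fermi coordinates}. Their existence expresses the equivalence principle for a moving observer, but it does not tell how fast the gravitational field reappears away from the line. Belinski \cite{Be}, extending an idea of Eddington \cite{Ed}, constructed such coordinates along any smooth line, geodesic or not, and expressed the quadratic terms of the metric through the Riemann tensor. (The geodesic cases had been treated in \cite{MM,Bl}.) This expansion has an unspecified remainder. Moreover, its coefficients contain the velocity of the line, so that at a finite distance the Christoffel symbols grow with the acceleration, and at a corner the metric becomes discontinuous.

In the first part of this paper we remove these restrictions. For every causal line we construct Fermi coordinates in which
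\begin{equation}
|g_{ik}-\eta_{ik}|\leq CKd^{2},\qquad|\Gamma_{kl}^{i}|\leq CKd. \label{main}
\end{equation}
Here $d$ is the coordinate distance from the line, $C$ is an absolute constant, and $K$ bounds the curvature in a parallel frame. The coordinates cover a tube whose radius is a fixed fraction of $K^{-1/2}$, provided the curvature bound holds out to that distance. \textit{No smoothness of the line and no bound on its acceleration is assumed.} The coordinates always have Lipschitz second derivatives. A line of class $C^{n,\delta}$ has Fermi coordinates of class $C^{n+2,\delta}$, and the converse holds where the curvature is nondegenerate. Already for a $C^{1}$ line, Belinski's formula for the metric can be kept together with (\ref{main}).

In the second part we treat the static Schwarzschild observer at $r=r_{\ast}$, whose acceleration diverges as $r_{\ast}\rightarrow2m$. The coordinates found for this observer in \cite{Be} are given to second order. We give explicit ones which satisfy (\ref{main}) uniformly in $r_{\ast}$, in a region that extends across both horizons.

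Let us compare with other work. Existence along smooth submanifolds was settled by \'{O} Raifeartaigh \cite{OR}. Iliev \cite{Il} gave a systematic account, which includes frames with vanishing connection coefficients along $C^{1}$ paths. Fletcher and Weatherall \cite{FW} formulate the theorem as approximation by a flat metric, in a neighborhood that depends on the line. Synge's coordinates \cite{Sy}, often also named after Fermi, are a different system, since on an accelerated line their Christoffel symbols do not vanish. They break down at the distance of the inverse acceleration even in flat spacetime; see Perche \cite{Pe} for an estimate including curvature, and \cite{BGJ} for their closed form for the static Schwarzschild observer. We know of no earlier bound (\ref{main}) that is uniform over all causal lines, and of no earlier determination of the best smoothness of Fermi coordinates.

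The tools we use are not new. They are Cartan's development of a line \cite{Ca}, the almost linear functions of Jost and Karcher \cite{JK}, and Whitney's covering and extension \cite{Wh,St}. We apply the last to pointwise expansions, in the manner of Calder\'{o}n and Zygmund \cite{CZ}. The curvature is measured as in the work of Chen and LeFloch \cite{CL} on the neighborhood of a single event.

\section{Construction of Fermi coordinates along a Lipschitz line}

Let $g$ be a smooth metric of any signature on a 4-dimensional manifold $M$ \cite{N1}. Let $\gamma(s)$ be a locally Lipschitz line, with $s$ in an open interval $I$. Choose an orthonormal frame $e_{i}(s)$ parallel along it, with $g(e_{i},e_{k})=\eta_{ik}$. The \textit{development} of the line is the curve $\xi(s)$ in $\mathbb{R}^{4}$ defined by $\gamma^{\prime}=\xi^{\prime i}e_{i}$. We assume that
\begin{equation}
\xi^{0}=s,\qquad\xi^{\alpha}=F^{\alpha}(s),\qquad|F^{\prime}|\leq V\quad\text{almost everywhere.} \label{graph}
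\end{equation}
For a future directed causal line this is no restriction. If $e_{0}$ is future timelike, then $\xi^{0}$ increases and can be taken as the parameter, and \textit{(\ref{graph}) holds along the whole line with $V=1$}. For a regular $C^{1}$ line of any other character, (\ref{graph}) holds on short arcs after a renumbering of the frame.

Put $E_{s}(v)=\exp_{\gamma(s)}(v^{i}e_{i}(s))$. We assume that there are numbers $K>0$ and $0<L\leq K^{-1/2}$ such that, for every $s$, the map $E_{s}$ is defined for $|v|<L$ and
\begin{equation}
|R(X,Y)Z|\leq K|X||Y||Z| \label{curv}
\end{equation}
in the frame transported along each geodesic $t\mapsto E_{s}(tv)$, $0\leq t\leq1$. Such numbers exist for every relatively compact arc. In this section, the next one and Appendix B, the constants $c$, $c_{0}$, $C$ and those implied by $O$ depend only on $V$, unless stated otherwise.

We first label the points near the line by means of geodesics. For $z\in I\times\mathbb{R}^{3}$ let
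\begin{equation}
y=z-\xi(z^{0}),\qquad d=|y|,\qquad\Phi(z)=E_{z^{0}}(y), \label{tube}
\end{equation}
so that $y^{0}=0$. The tube $T_{\rho}$ is the set $d<\rho$. It is convex in the variables $(s,y)$, where $s=z^{0}$. The passage between these variables and $z$ has Lipschitz constant at most $1+V$ in both directions, and the same constant serves for the function $d$.

Transport the frame along the geodesics (\ref{tube}), and denote the dual coframe by $\theta^{i}$. For almost every $s$, the derivative of $\Phi$ with respect to $s$ at fixed $y$ is the Jacobi field with initial value $\gamma^{\prime}$ and zero initial derivative. The derivatives with respect to $y$ are Jacobi fields with zero initial value. Hence
\begin{equation}
\theta=A\xi^{\prime}ds+B\,dy=B\,dz+(A-B)\xi^{\prime}dz^{0}. \label{exact}
\end{equation}
Here $A$ and $B$ are the values at $t=1$ of the matrix solutions of the Jacobi equation (\ref{jac}) with initial data $(1,0)$ and $(0,1)$ respectively. From (\ref{curv}) and (\ref{jacest}),
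\begin{equation}
\theta=dz+O(Kd^{2}). \label{coframe}
\end{equation}
The labels $z$ therefore give the first inequality in (\ref{main}). They cannot give the second, because (\ref{exact}) contains $\xi^{\prime}$, which is merely bounded. We shall replace them by smooth functions, working at each distance from the line on the scale of that distance.

Define the cell $Q(s_{0},a)$ as the part of $T_{a}$ where $|z^{0}-s_{0}|<a$. Let $\sigma(q,p)$ be Synge's world function, half the squared geodesic interval. With $\lambda=(5+2V)a$ and $q_{k}^{\pm}=\exp_{\gamma(s_{0})}(\pm\lambda e_{k})$, put
\begin{equation}
u^{i}(p)=\xi^{i}(s_{0})+\frac{1}{2\lambda}\sum_{k}\eta^{ik}\left[\sigma(q_{k}^{-},p)-\sigma(q_{k}^{+},p)\right]. \label{u}
\end{equation}
In flat spacetime these are exactly the Cartesian coordinates. In Appendix B we define them precisely and prove the following three facts, for a suitable $c_{0}$.

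(i) On $T_{c_{0}L}$ the map $\Phi$ is a local homeomorphism, locally Lipschitz in both directions. We give the tube the smooth structure and the metric induced from $M$. \textit{Smoothness always refers to this structure}, and not to the labels $z$.

(ii) For $a\leq c_{0}L$ the functions $u$ are smooth on $Q(s_{0},a)$ and satisfy there
\begin{equation}
|u-z|\leq CKa^{3},\qquad|du-\theta|\leq CKa^{2},\qquad|\nabla du|\leq CKa. \label{uest}
\end{equation}

(iii) For cells near any given point of the line, $\nabla\nabla du$ stays bounded as $a\rightarrow0$. This bound may depend on derivatives of the curvature.

Now let $\rho=cL$, with $c\leq c_{0}/2$ small, and let $\kappa=1/(10+10V)$. Choose a maximal set of points $z_{j}\in T_{\rho}$ off the line for which the Euclidean balls with centers $z_{j}$ and radii $\kappa d_{j}/3$ are disjoint, where $d_{j}=d(z_{j})$. Let $W_{j}$ be the concentric ball of radius $\kappa d_{j}$. By maximality and the Lipschitz property of $d$, the balls $W_{j}$ cover the tube with the line removed. On the part of the tripled ball $3W_{j}$ inside the tube we have $0.7d_{j}\leq d\leq1.3d_{j}$. Comparing volumes, we see that each point off the line has a neighborhood meeting at most $C$ tripled balls. Also $3W_{j}\cap T_{\rho}\subset Q(z_{j}^{0},2d_{j})$. Let $u_{j}$ denote the functions (\ref{u}) for this cell.

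Take a smooth function $0\leq\varphi\leq1$ on $\mathbb{R}^{4}$, equal to $1$ within the radius $3/2$ and to $0$ outside the radius $2$. Define
\begin{equation}
\varphi_{j}=\varphi\left(\frac{u_{j}-z_{j}}{\kappa d_{j}}\right)\ \text{ on }3W_{j}\cap T_{\rho},\qquad\chi_{j}=\frac{\varphi_{j}}{\sum_{l}\varphi_{l}}. \label{part}
\end{equation}
For small $c$, (\ref{uest}) gives $|u_{j}-z|\leq\kappa d_{j}/2$. So $\varphi_{j}=1$ on $W_{j}$ and $\varphi_{j}=0$ outside $\frac{5}{2}W_{j}$, and $\varphi_{j}$ extends by zero to a smooth function. By (\ref{uest}) and $Kd^{2}\leq1$,
\begin{equation}
|d\chi_{j}|\leq C/d,\qquad|\nabla d\chi_{j}|\leq C/d^{2}. \label{chi}
\end{equation}
The required coordinates are
\begin{equation}
x=\sum_{j}\chi_{j}u_{j}\quad\text{off the line},\qquad x=\xi(s)\quad\text{on the line}. \label{x}
\end{equation}

\section{Metric in the constructed coordinates}

Near a point of $W_{l}$ we can write $x-u_{l}=\sum_{j}\chi_{j}(u_{j}-u_{l})$. By (\ref{uest}), the differences $u_{j}-u_{l}$ and their first and second covariant derivatives are of the orders $Kd^{3}$, $Kd^{2}$ and $Kd$. With (\ref{chi}), the Leibniz rule gives
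\begin{equation}
|x-z|\leq CKd^{3},\qquad|dx-\theta|\leq CKd^{2},\qquad|\nabla dx|\leq CKd. \label{xest}
\end{equation}
Thus $x$, $dx$ and $\nabla dx$ extend continuously to the line, with the values $\xi$, $\theta$ and $0$. By (iii), near each point of the line the third derivatives of $\chi_{j}$ are bounded by a multiple of $d^{-3}$. The same calculation then shows that $\nabla\nabla dx$ is bounded there. In any smooth chart, almost all straight lines parallel to an axis miss a Lipschitz curve. Consequently the derivatives computed off the line are also the weak derivatives across it, and $x$ is of class $C^{2,1}$.

From (\ref{coframe}) and (\ref{xest}) we have $dx-dz=O(Kd^{2})$ almost everywhere. The tube is convex in $(s,y)$, so $x-z$ has Lipschitz constant at most $CK\rho^{2}\leq1/2$ as a function of $z$, if $c$ is small. Hence $x$ is one-to-one on the whole tube. It is a chart, and $d$ is comparable with the Euclidean distance from the line in this chart. Finally,
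\begin{equation}
g=\eta_{ik}\theta^{i}\theta^{k},\qquad\nabla dx^{i}=-\Gamma_{kl}^{i}\,dx^{k}\otimes dx^{l}, \label{gG}
\end{equation}
so that (\ref{xest}) is the estimate (\ref{main}). We have proved the following.

\begin{theorem}
Under the assumptions (\ref{graph}) and (\ref{curv}), the tube $T_{cL}$ carries coordinates of class $C^{2,1}$, smooth off the line, in which the line has the equation $x=\xi(s)$ and
\[
|g_{ik}-\eta_{ik}|\leq CKd^{2},\qquad|\Gamma_{kl}^{i}|\leq CKd.
\]
The constants $c$ and $C$ depend only on $V$. For causal lines they are absolute.
\end{theorem}

The tube may overlap itself in $M$, as a geodesic ball may. This does not happen if $I$ is shorter than $cL$ and one of the maps $E_{s}$ is one-to-one (Appendix B).

It follows that \textit{every event of a spacetime has a neighborhood in which the same $K$, $L$ and the same radius of an embedded tube serve for all causal lines.} Indeed, in a small coordinate ball the coordinate length of a causal line is at most a fixed multiple of the diameter. Frames transported from a fixed smooth frame field therefore stay in a compact set. This gives common values of $K$ and $L$, with all $E_{s}$ one-to-one, and shrinking the ball makes $I$ short.

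The orders in (\ref{main}) cannot be improved. If $|\Gamma|\leq\mu d$ near a point of the line, transport around a coordinate square of side $h$ at this point differs from the identity by $O(\mu h^{2})$. So $\mu$ is at least a fixed multiple of the curvature at the point. We have not computed numerical values of $c$ and $C$.

Let us turn to the expression of the metric through the Riemann tensor. For a smooth line the labels $z$ are smooth, and by (\ref{coframe}) they are Fermi coordinates. Put $\mathcal{R}_{ik}=R_{i\lambda\mu k}y^{\lambda}y^{\mu}$, with the curvature taken on the line. The Jacobi equation gives $A=1+\mathcal{R}/2$ and $B=1+\mathcal{R}/6$ up to cubic terms, and (\ref{exact}) becomes
\begin{equation}
g_{ik}=\eta_{ik}+\frac{1}{3}\left[\mathcal{R}_{ik}+\left(\delta_{i}^{0}\mathcal{R}_{km}+\delta_{k}^{0}\mathcal{R}_{im}\right)\xi^{\prime m}\right]+o(d^{2}). \label{canon}
\end{equation}
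This is the canonical metric of \cite{Be}, written in one formula.

The coordinates $z$ themselves do not obey (\ref{main}) uniformly. By (\ref{exact}),
\begin{equation}
\frac{\partial g_{0\alpha}}{\partial z^{0}}=\eta_{ik}(A-B)_{\nu}^{i}B_{\alpha}^{k}F^{\prime\prime\nu}+\dots, \label{bad}
\end{equation}
where the omitted terms do not contain $F^{\prime\prime}$. The coefficient of $F^{\prime\prime\nu}$ is $\mathcal{R}_{\alpha\nu}/3$ up to cubic terms. So at a fixed small distance the Christoffel symbols are in general unbounded as the acceleration grows. Nevertheless (\ref{canon}) is compatible with (\ref{main}), as the next statement shows.

\begin{theorem}
Let $n\geq1$ and $0\leq\delta\leq1$, where $C^{n,0}$ means $C^{n}$.

(a) If the line is a regular curve of class $C^{n,\delta}$, the coordinates of Theorem 1 can be chosen of class $C^{n+2,\delta}$, with the metric (\ref{canon}), where now $y=x-\xi(x^{0})$. If the line is smooth, they can be chosen smooth and equal to $z$ near the line.

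(b) Suppose that at some point of the line $R(X,Y)\neq0$ for all linearly independent $X$, $Y$. If any Fermi coordinates of class $C^{n+2,\delta}$ exist near this point, then the line is a regular curve of class $C^{n,\delta}$ near it.
\end{theorem}

Part (a) is proved in Appendix C. For part (b), note that in the given coordinates the functions $\Gamma_{kl}^{i}$ are of class $C^{n,\delta}$ and vanish at the point. Suppose that the derivatives of all of them vanish there in two directions $X$ and $Y$. Then (\ref{riem}) gives $R(X,Y)=0$, so $X$ and $Y$ are dependent. Hence three of the functions $\Gamma_{kl}^{i}$ have independent differentials. By the implicit function theorem, their common zeros near the point form a regular $C^{n,\delta}$ curve. The line is a continuous one-to-one arc inside this curve, so it is an open piece of it. This proves (b).

The condition in (b) holds whenever the Riemann tensor is invertible as a map of bivectors. In such a spacetime \textit{a line is of class $C^{n,\delta}$ exactly when it has Fermi coordinates of class $C^{n+2,\delta}$}. In particular, a line with a corner has no Fermi coordinates of class $C^{3}$, and the class $C^{2,1}$ in Theorem 1 is the best possible in the H\"{o}lder scale.

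\section{Static observer near the Schwarzschild horizon}

In this section $c$ and $C$ are absolute constants. We write the Schwarzschild metric in the Kruskal form
\begin{equation}
g=\Omega\,dX_{+}dX_{-}+\frac{r^{2}}{4m^{2}}\frac{dY^{A}dY^{A}}{(1+|Y|^{2}/16m^{2})^{2}}, \label{kr}
\end{equation}
\begin{equation}
\Omega=\frac{2m}{r}e^{1-r/2m},\qquad X_{+}X_{-}=16m^{2}\left(\frac{r}{2m}-1\right)e^{r/2m-1}. \label{kr2}
\end{equation}
Here $Y^{A}$, $A=2,3$, are stereographic coordinates on the sphere. In the exterior region $X_{\pm}>0$ and $X_{+}/X_{-}=e^{t/2m}$. The static line $r=r_{\ast}$, $Y=0$ is a hyperbola $X_{+}X_{-}=b^{2}$, with $b>0$. Put
\begin{equation}
N=\sqrt{\Omega(r_{\ast})},\qquad\varepsilon=1-\frac{4m^{2}}{r_{\ast}^{2}}. \label{eps}
\end{equation}
From (\ref{kr2}),
\begin{equation}
\frac{\varepsilon}{b^{2}}=\frac{N^{2}}{16m^{2}}\left(1+\frac{2m}{r_{\ast}}\right)\leq\frac{1}{8m^{2}}, \label{eps2}
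\end{equation}
and equality is reached in the limit $r_{\ast}\rightarrow2m$, that is $b\rightarrow0$. The non-zero Christoffel symbols on the line are
\begin{equation}
\Gamma_{\pm\pm}^{\pm}=-\frac{\varepsilon}{X_{\pm}},\qquad\Gamma_{AB}^{\pm}=-\frac{r_{\ast}X_{\pm}}{16m^{3}}\delta_{AB},\qquad\Gamma_{B\pm}^{A}=\frac{\partial_{\pm}r}{r}\delta_{B}^{A}. \label{chr}
\end{equation}

Write $x_{\pm}=x^{1}\pm x^{0}$, and consider the functions
\begin{equation}
x_{\pm}=G(X_{\pm})\left(1-\frac{|Y|^{2}}{8mr_{\ast}}\right),\qquad x^{A}=\frac{r}{2m}Y^{A}, \label{sch}
\end{equation}
\begin{equation}
G(X)=\ell\left(\frac{X}{b}\right)^{1-\varepsilon},\qquad\ell=\frac{Nb}{1-\varepsilon}=\frac{r_{\ast}^{2}}{m}\sqrt{1-\frac{2m}{r_{\ast}}}. \label{G}
\end{equation}
The length $\ell$ is the inverse acceleration of the observer. We have $G^{\prime\prime}=-\varepsilon G^{\prime}/X$ and $XG^{\prime}=4m^{2}G/r_{\ast}^{2}$. With (\ref{chr}) these relations give $\nabla dx=0$ on the line. Since $G^{\prime}(X_{+})G^{\prime}(X_{-})=N^{2}$ on the line, also $g_{ik}=\eta_{ik}$ there. So (\ref{sch}) are Fermi coordinates. To second order in the deviation from the line they agree with those of \cite{Be}.

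These coordinates are singular on the horizons $X_{\pm}=0$, which are at a distance of order $b$ from the point $t=0$ of the line. The canonical coordinates $z$ are not uniform in $b$ either. At $t=0$ we have $F^{\prime\prime1}=1/\ell$, so for $y=(0,0,v,0)$ the term (\ref{bad}) in $\partial g_{01}/\partial z^{0}$ is $mv^{2}/(3r_{\ast}^{3}\ell)$ to leading order in $v$. It diverges as $b\rightarrow0$.

Following the idea of Section II, we now change $G$ off the line, keeping its derivatives up to the second order on the line. The quadratic Taylor polynomial of $G(X_{\pm})$ about the value $b^{2}/X_{\mp}$ is
\begin{equation}
H_{\pm}=N\left(\frac{X_{\mp}}{b}\right)^{\varepsilon}\left[(1+\varepsilon)X_{\pm}-\frac{\varepsilon}{2b^{2}}X_{\pm}^{2}X_{\mp}+\frac{\varepsilon(1+\varepsilon)b^{2}}{2(1-\varepsilon)X_{\mp}}\right]. \label{H}
\end{equation}
Fix a smooth function $h$, equal to $0$ for arguments below $1/4$ and to $1$ for arguments above $1/2$. Put
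\begin{equation}
D=\sqrt{X_{+}^{2}+X_{-}^{2}+b^{2}},\qquad h_{\pm}=h(X_{\pm}/D),
\end{equation}
\begin{equation}
G_{\pm}=NX_{\pm}+h_{\pm}\left[G(X_{\pm})-NX_{\pm}\right]+(1-h_{\pm})h_{\mp}\left[H_{\pm}-NX_{\pm}\right]. \label{Gpm}
\end{equation}
Each bracket is needed only where its factor is non-zero, so $G_{\pm}$ are smooth for all $X_{\pm}$. The final coordinates are
\begin{equation}
x_{\pm}=G_{\pm}\left(1-\frac{|Y|^{2}}{8mr_{\ast}}\right),\qquad x^{A}=\frac{r}{2m}Y^{A}. \label{final}
\end{equation}
On the line the larger of $X_{\pm}$ is at least $b$, and hence at least $D/\sqrt{3}$. Therefore one of $h_{\pm}$ equals $1$ near each point of the line, and there $G_{\pm}=h_{\pm}G(X_{\pm})+(1-h_{\pm})H_{\pm}$. This differs from $G(X_{\pm})$ only in the third order. So (\ref{final}) are Fermi coordinates along the whole static line.

To estimate them, let $b$, $|X_{\pm}|$ and $|Y|$ be less than $cm$. Where $h_{\pm}\neq0$ we have $D/4\leq X_{\pm}\leq D$, and by (\ref{eps2})
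\begin{equation}
\varepsilon\left|\ln\frac{X_{\pm}}{b}\right|\leq\frac{b^{2}}{8m^{2}}\ln\frac{4D}{b}\leq C\frac{D^{2}}{m^{2}}. \label{log}
\end{equation}
So the powers $(X_{\pm}/b)^{\varepsilon}$ and their inverses are $1+O(D^{2}/m^{2})$, and their derivatives of order $j\geq1$ are $O(\varepsilon D^{-j})$. The derivatives of $h_{\pm}$ are $O(D^{-j})$. Using (\ref{eps2}) in each term of (\ref{G}) and (\ref{H}), we obtain
\begin{equation}
\left|\partial^{j}(G_{\pm}-NX_{\pm})\right|\leq C\frac{D^{3-j}}{m^{2}},\qquad j=0,1,2,3. \label{Gest}
\end{equation}
For small $c$, the Jacobi matrix of (\ref{final}) is thus close to the identity, and (\ref{final}) is a chart in the whole box. The tensor $\nabla dx$ vanishes on the line, and its first derivatives are at most $C/m^{2}$. Integrating from the nearest point of the line, we get
\begin{equation}
|g_{ik}-\eta_{ik}|\leq C\frac{d^{2}}{m^{2}},\qquad|\Gamma_{kl}^{i}|\leq C\frac{d}{m^{2}}, \label{schest}
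\end{equation}
where $d$ is now the coordinate distance from the part of the line in the box. \textit{Neither the box nor the constant depends on $r_{\ast}$}, and the box contains parts of all four Kruskal regions. Boxes centered on other moments of $t$ are obtained by time translation.

By (\ref{Gest}) the coordinates converge in $C^{2}$ as $b\rightarrow0$. The limit is
\begin{equation}
x_{\pm}=\left[X_{\pm}-(1-h_{\pm})h_{\mp}\frac{X_{\pm}^{2}X_{\mp}}{16m^{2}}\right]\left(1-\frac{|Y|^{2}}{16m^{2}}\right),\qquad x^{A}=\frac{r}{2m}Y^{A}, \label{limit}
\end{equation}
with $b=0$ in $D$. These are Fermi coordinates of class $C^{2,1}$ along the limiting line. This line comes in along a generator of the past horizon and leaves along a generator of the future horizon, with a corner on the bifurcation sphere.

The eigenvalues of the Schwarzschild curvature on bivectors have absolute values $m/r^{3}$ and $2m/r^{3}$, so Theorem 2(b) applies. The limiting line has no Fermi coordinates of class $C^{3}$. Consequently the bound (\ref{Gest}) on the third derivatives cannot be strengthened. Suppose that some family of Fermi coordinates for the static observers were bounded in $C^{3,\delta}$, $\delta>0$, on a fixed box, with bounded inverse Jacobi matrices. By the Arzel\`{a}--Ascoli theorem a subsequence would converge, as $b\rightarrow0$, to Fermi coordinates of class $C^{3}$ near the corner. This is impossible.

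\appendix

\section{Standard formulas and theorems}

The curvature is $[R(X,Y)Z]^{i}=R_{klm}^{i}Z^{k}X^{l}Y^{m}$, where
\begin{equation}
R_{klm}^{i}=\Gamma_{km,l}^{i}-\Gamma_{kl,m}^{i}+\Gamma_{nl}^{i}\Gamma_{km}^{n}-\Gamma_{nm}^{i}\Gamma_{kl}^{n}. \label{riem}
\end{equation}
Along a geodesic with velocity $w$, $0\leq t\leq1$, the Jacobi equation in a parallel frame is
\begin{equation}
J^{\prime\prime}=\mathcal{R}(t)J,\qquad\mathcal{R}_{m}^{i}=R_{klm}^{i}w^{k}w^{l}. \label{jac}
\end{equation}
If $|\mathcal{R}(t)|\leq\mu\leq1$, Gronwall's inequality gives
\begin{equation}
|J(t)-J(0)-tJ^{\prime}(0)|+|J^{\prime}(t)-J^{\prime}(0)|\leq C\mu\left(|J(0)|+|J^{\prime}(0)|\right). \label{jacest}
\end{equation}

Consider normal coordinates $v$ at a point, together with the \textit{radial frame}, which is parallel along the rays from that point. Let $\Theta(v)X$ be the frame components of a coordinate vector $X$, and let $\omega_{v}(X)$ be the connection matrix of the frame. Then
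\begin{equation}
\Theta(v)X=J(1),\qquad\omega_{v}(X)=\int_{0}^{1}R(v,J(t))\,dt, \label{radial}
\end{equation}
where $J$ is the Jacobi field along the ray with $J(0)=0$ and $J^{\prime}(0)=X$. Under (\ref{curv}) this gives
\begin{equation}
|\Theta-1|\leq CK|v|^{2},\qquad|\omega_{v}(X)|\leq CK|v||X|. \label{radest}
\end{equation}

We use Whitney's theorem \cite{Wh,St} in the following form. Let $\Pi_{p}$ be polynomials of degree at most $k$, attached to the points $p$ of a compact subset of $\mathbb{R}^{4}$. Suppose that for all $p$, $q$ in this set and $0\leq j\leq k$,
\begin{equation}
|\partial^{j}(\Pi_{p}-\Pi_{q})(q)|\leq\mathrm{const}\cdot|p-q|^{k-j}\varpi(|p-q|), \label{whit}
\end{equation}
where $\varpi$ tends to zero with its argument. Then some function of class $C^{k}$, smooth off the set, has the Taylor polynomial $\Pi_{p}$ at every $p$. If $\varpi(\lambda)=\lambda^{\delta}$ with $0<\delta\leq1$, it can be chosen of class $C^{k,\delta}$.

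\section{On the almost linear functions}

Fix $s_{0}$ and write $E=E_{s_{0}}$. By (\ref{radest}), $E$ is a local diffeomorphism on a ball $|v|<cL$. We work in this ball with the induced metric. All lengths below are small multiples of $L$.

Consider a path which starts at a point $q$ of the ball with the radial frame, and whose development $\zeta(t)$ has Euclidean length at most $l$. If $P$ is the matrix of the transported frame relative to the radial one, then
\begin{equation}
v^{\prime}=\Theta(v)^{-1}P\zeta^{\prime},\qquad P^{\prime}=-\omega_{v}(v^{\prime})P. \label{path}
\end{equation}
As long as $|P|\leq3/2$ and $|\Theta^{-1}|\leq4/3$, we have $|v^{\prime}|\leq2|\zeta^{\prime}|$, and then (\ref{radest}) gives
\begin{equation}
|v-q|\leq2l,\qquad|P-1|\leq CK(|q|+l)l. \label{pathest}
\end{equation}
These bounds keep the two conditions in force, so the solution exists along the whole of $\zeta$. A path in $M$ is determined by its initial frame and its development. Hence any path in $M$ with these data is the image of this solution under $E$.

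Let $|q|=\lambda$. Apply (\ref{pathest}) to the geodesics from $q$ whose initial velocity has frame components $w$ with $|w|<3\lambda$. They stay in $|v|\leq7\lambda$, they have $P=1+O(K\lambda^{2})$, and the curvature in their parallel frames is at most $CK$. By (\ref{jacest}) and (\ref{radest}), the derivative of $w\mapsto\exp_{q}w$ is $1+O(K\lambda^{2})$. When it is within $1/4$ of the identity, this map is a diffeomorphism onto a domain containing the ball $|v-q|<9\lambda/4$, and hence the ball $|v|<\lambda$. On the latter we define
\begin{equation}
\sigma(q,\cdot)=\tfrac{1}{2}\eta_{ik}w^{i}w^{k},\qquad w=\exp_{q}^{-1}(\cdot).
\end{equation}
By the Gauss lemma, the gradient of this function is the final velocity of the geodesic. Its covariant derivative in a direction $X$ is therefore $J^{\prime}(1)$, where $J$ is the Jacobi field with $J(0)=0$ and $J(1)=X$. By (\ref{jacest}), both $J(1)$ and $J^{\prime}(1)$ differ from $J^{\prime}(0)$ by $O(K\lambda^{2})|J^{\prime}(0)|$. Thus
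\begin{equation}
\nabla d\sigma(q,\cdot)=g+O(K\lambda^{2}). \label{hess}
\end{equation}
No derivative of the curvature has been used.

The geodesic from $q$ to the center is the radial segment. So at the center $\sigma=\frac{1}{2}\eta_{ik}q^{i}q^{k}$, and its gradient is $-q^{i}e_{i}$. In (\ref{u}) the terms $g$ from (\ref{hess}) cancel, and we find
\begin{equation}
u=\xi(s_{0}),\quad du^{i}(e_{k})=\delta_{k}^{i}\quad\text{at the center},\qquad|\nabla du|\leq CK\lambda\quad\text{for }|v|<\lambda. \label{ucenter}
\end{equation}

For $z\in Q(s_{0},a)$, go along the line from $s_{0}$ to $z^{0}$ and then along the geodesic (\ref{tube}) to $\Phi(z)$. The development of this path runs from $\xi(s_{0})$ to $z$ and has length at most $(2+V)a$. The frame transported along it is the frame dual to $\theta$. By (\ref{pathest}), the path lifts to the ball $|v|<\lambda=(5+2V)a$. Its end point $\tilde{\Phi}(z)$ is a locally Lipschitz function of $z$, and $\Phi=E\circ\tilde{\Phi}$. On the cell, $u$ means $u\circ\tilde{\Phi}$. Integrating (\ref{ucenter}) along the path, first for $du^{i}(e_{k})$ and then for $u$, gives (\ref{uest}).

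By (\ref{uest}) and (\ref{coframe}), $du-dz=O(Ka^{2})$ almost everywhere on the cell. The cell is convex in $(s,y)$, so $u-z$ has Lipschitz constant at most $1/2$ if $a\leq c_{0}L$ with $c_{0}$ small. Hence $\tilde{\Phi}$ is one-to-one, with a locally Lipschitz inverse. It is open by invariance of domain. This proves (i) and (ii). It also shows that $\Phi$ is one-to-one on the cell whenever $E$ is one-to-one.

For (iii), note that near a given point and for small $\lambda$ our $\sigma$ is the usual world function of a convex neighborhood, which is smooth in both arguments. By (\ref{hess}), the tensor $\nabla d\sigma-g$ vanishes to second order on the diagonal. Its derivative is therefore bounded by a multiple of $\lambda$, and the division by $\lambda$ in (\ref{u}) leaves $\nabla\nabla du$ bounded.

\section{On the gain of two derivatives}

We prove Theorem 2(a). The frame and the development of a regular $C^{n,\delta}$ line are of class $C^{n,\delta}$. By (\ref{graph}), $\xi^{0}$ is a regular parameter, so $F$ is of this class too. We first work on a compact arc inside one smooth chart, and let $C_{1}$ denote constants that may depend on the arc and the metric. If $\delta>0$, put $\varpi(\lambda)=\lambda^{\delta}$. If $\delta=0$, let $\varpi(\lambda)\geq\lambda$ be a concave modulus of continuity for the $n$-th derivative of $F$.

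Fix $s_{0}$, and let $\hat{\xi}$ be the Taylor polynomial of $\xi$ of degree $n$ at $s_{0}$. Let $\hat{\gamma}$ be the smooth line which has the development $\hat{\xi}$ and the same point and frame at $s_{0}$ as $\gamma$. Denote its map (\ref{tube}) by $\hat{\Phi}$, and put $\hat{z}=\hat{\Phi}^{-1}$. This chart depends smoothly on the initial frame and the Taylor coefficients, which range over a compact set. So it is defined in a neighborhood of fixed size, and its derivatives are bounded uniformly in $s_{0}$. We claim that for small $\lambda$
\begin{equation}
|z-\hat{z}|\leq C_{1}\lambda^{n+2}\varpi(\lambda)\qquad\text{at points where }|z-\xi(s_{0})|\leq\lambda. \label{peano}
\end{equation}

Shift the origin to $\xi(s_{0})$. The points $\Phi(z)$ and $\hat{\Phi}(z)$ are the ends of two paths of the kind used in Appendix B. Parametrize their developments $\zeta$ and $\hat{\zeta}$ by $0\leq t\leq1$, following $\xi$ or $\hat{\xi}$ linearly in $s$ during the first half, and the straight segment to $z$ during the second. Taylor's formula gives
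\begin{equation}
|\zeta^{\prime}|+|\hat{\zeta}^{\prime}|\leq C_{1}\lambda,\qquad|\zeta^{\prime}-\hat{\zeta}^{\prime}|\leq C_{1}\lambda^{n}\varpi(\lambda),\qquad\zeta(1)=\hat{\zeta}(1). \label{zeta}
\end{equation}
In (\ref{path}), with $q=0$, substitute
\begin{equation}
\zeta=\lambda Z,\qquad v=\lambda Z+\lambda^{3}U,\qquad P=1+\lambda^{2}S.
\end{equation}
The smooth matrix $\Theta^{-1}-1$ vanishes to second order at $v=0$, and $\omega$ vanishes at $v=0$. The equations therefore take the form
\begin{equation}
(U,S)^{\prime}=\Psi(\lambda,Z,U,S)\,Z^{\prime},\qquad(U,S)(0)=0,
\end{equation}
with $\Psi$ smooth up to and including $\lambda=0$. By (\ref{pathest}) and (\ref{radest}), $U$ and $S$ are bounded. Gronwall's inequality and (\ref{zeta}) give
\begin{equation}
|U(1)-\hat{U}(1)|\leq C_{1}\sup|Z^{\prime}-\hat{Z}^{\prime}|\leq C_{1}\lambda^{n-1}\varpi(\lambda).
\end{equation}
Since $Z(1)=\hat{Z}(1)$, the normal coordinates of $\Phi(z)$ and $\hat{\Phi}(z)$ differ by at most $C_{1}\lambda^{n+2}\varpi(\lambda)$. Applying the Lipschitz map $\hat{z}$ to both points proves (\ref{peano}).

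For $p=\gamma(s_{0})$, let $\Pi_{p}$ be the Taylor polynomial of $\hat{z}$ of degree $n+2$ at $p$, in the fixed smooth chart. By (i), distances in this chart and in $z$ are comparable. So (\ref{peano}) holds also with $\Pi_{p}$ in place of $\hat{z}$. Take two nearby points $p$, $q$ of the line at distance $\lambda$. Both $\Pi_{p}$ and $\Pi_{q}$ approximate the same function $z$ on the ball of radius $\lambda$ about $q$, so their difference is at most $C_{1}\lambda^{n+2}\varpi(\lambda)$ on this ball. All norms on polynomials of fixed degree are equivalent. Rescaling the ball to unit size, we obtain (\ref{whit}) with $k=n+2$. For distant pairs (\ref{whit}) follows from the boundedness of the coefficients.

Whitney's theorem now gives functions of class $C^{n+2,\delta}$, smooth off the line, with the Taylor polynomials $\Pi_{p}$. The functions obtained for different arcs have the same derivatives up to the order $n+2$ on the line. A smooth partition of unity therefore joins them into functions $\tilde{x}$ with these derivatives along the whole line. If the line is smooth, we take $\tilde{x}=z$ instead.

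At each point of the line, $\tilde{x}$ has the same derivatives up to the third order as the corresponding $\hat{z}$, and $\hat{\xi}^{\prime}=\xi^{\prime}$ at that point. Hence $\tilde{x}=\xi$, $d\tilde{x}=\theta$ and $\nabla d\tilde{x}=0$ on the line, and the second derivatives of the metric there are those of (\ref{canon}). This proves (\ref{canon}) for $\tilde{x}$.

It remains to combine $\tilde{x}$ with Theorem 1. By (\ref{canon}) and (\ref{gG}), $|\nabla\nabla d\tilde{x}|\leq CK$ on the line, with $C$ depending only on $V$. By continuity the same holds, with twice the constant, in some neighborhood of the line. Integration along the geodesics (\ref{tube}) shows that $\tilde{x}$ satisfies (\ref{xest}) in a smaller neighborhood, again with constants depending only on $V$. In the sum (\ref{x}), keep the $\chi_{j}$ unchanged and replace $u_{j}$ by $\tilde{x}$ whenever $3W_{j}\cap T_{\rho}$ lies in this neighborhood. The derivation of (\ref{xest}) and of injectivity used only (\ref{uest}) and (\ref{chi}), so it remains valid. Near each point of the line all the terms have been replaced, so that $x=\tilde{x}$ there. Off the line $x$ is smooth. This completes the proof.

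\begin{thebibliography}{99}
\bibitem{N1}Latin tensor indices take the values $0,1,2,3$ and Greek ones the values $1,2,3$. The matrix $\eta_{ik}$ is diagonal with entries $\pm1$. Vertical bars denote the Euclidean norm of the components in the frame or coordinates being used, or the associated operator norm. The class $C^{n,\delta}$ consists of functions whose $n$-th derivatives are locally H\"{o}lder continuous with exponent $\delta$.
\end{thebibliography}

\end{document}
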